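# Averaging over levels: a short proof of the Dukes–Zinchenko bounds on Widom factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukes and Zinchenko bounded the Widom factors of a semi-regular compact set $E\subset\mathbb R$ from above and below in terms of the Green function at its critical and irregular points. We give a short, self-contained proof of both bounds, for Chebyshev and residual polynomials. We sum the Green function over the roots of $P_n=\cos\theta$, where $P_n$ is the normalized extremal polynomial, and average over $\theta$. The method also shows that the lower bound holds for every non-polar compact subset of $\mathbb R$.

## 1. Results

Let $E\subset\mathbb R$ be compact and non-polar. A *gap* is a component of $\overline{\mathbb R}\setminus E$, where $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$ is a circle. Fix $x_*\in\overline{\mathbb R}\setminus E$. Let $g=G_E(\cdot,x_*)\ge0$ be the Green function of $\overline{\mathbb C}\setminus E$, extended to $E$ by upper limits.

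The regular and irregular points of $E$ form the sets $E^{\rm reg}=E\cap\{g=0\}$ and $E^{\rm ir}=E\cap\{g>0\}$. The set $E$ is *semi-regular* if $E^{\rm reg}$ is closed. In that case $g$ is also the Green function for $E^{\rm reg}$, and we write $\mathcal C$ for the set of its critical points in $\overline{\mathbb C}\setminus(E^{\rm reg}\cup\{x_*\})$. Put
$$
\mathrm{IR}=\sum_{x\in E^{\rm ir}}g(x),\qquad \mathrm{PW}=\sum_{x\in\mathcal C}g(x),
$$
where a sum is the supremum of its finite subsums.

For a polynomial $Q$ of degree at most $n$, let $\ell(Q)=Q(x_*)$ if $x_*\ne\infty$, and let $\ell(Q)$ be the coefficient of $x^n$ if $x_*=\infty$. Let $t_n$ be the least value of $\|Q\|_E=\max_E|Q|$ subject to $\ell(Q)=1$. For $n\ge1$ the *Widom factors* are
$$
W_n=\frac{t_n}{\operatorname{Cap}(E)^n}\quad(x_*=\infty),\qquad W_n=2t_n\cosh n\gamma\quad(x_*\neq\infty),
$$
where $\gamma=G_E(x_*,\infty)>0$. We set $\gamma=\infty$ when $x_*=\infty$.

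**Theorem A** (Dukes–Zinchenko [DZ, Theorem 3.3, Corollary 4.5, Theorem 5.1]). *If $E$ is semi-regular, then*
$$
\sup_{n\ge1}W_n\le 2e^{\mathrm{PW}+\mathrm{IR}}\qquad\text{and}\qquad \liminf_{n\to\infty}W_n\ge 2e^{\mathrm{IR}}.
$$
*In particular, if $\mathrm{PW}<\infty$, then $(W_n)$ is bounded if and only if $\mathrm{IR}<\infty$.*

**Theorem B** (new). *The bound $\liminf_{n\to\infty}W_n\ge2e^{\mathrm{IR}}$ holds for every non-polar compact $E\subset\mathbb R$ and every $x_*\in\overline{\mathbb R}\setminus E$.*

### Previous work

Schiefermayr [S1, S2] proved $W_n\ge2$. For regular sets, the upper bound is due to Christiansen, Simon and Zinchenko [CSZ1, CSZ5]. Without semi-regularity, [DZ, Theorem 4.3] gives a lower bound that counts only the irregular points outside $\overline{E^{\rm reg}}$.

Alpan and Zinchenko [AZ] later proved weighted $L^p$ analogues when $x_*=\infty$ and the irregular points are isolated. Their lower bound uses Stahl–Totik regularity and a zero-distribution theorem. In the present setting it gives $e^{\mathrm{IR}}$, without the factor $2$.

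The only previous proof of the whole of Theorem A that I know is that of [DZ]. It starts from the theory of the sets $E_n=P_n^{-1}([-1,1])$ developed in [CSZ1, CSZ5]: the alternation theorem, the Green functions and equilibrium measures of these sets, and the resulting norm formulas. It then solves a Dirichlet problem on the complement of $E_n$. The upper bound treats the degrees $0$, $n-1$ and $n$ separately. The lower bound passes to auxiliary sets with isolated points and shows that components of $E_n$ shrink to these points, using root asymptotics and the Bernstein–Walsh and Harnack inequalities.

### What is new

The proof of Theorem A in Section 3 uses none of those tools. It needs only the textbook facts about the single function $g$ listed in Section 2. There are three simplifications.

1. One elementary integral replaces the potential theory of $E_n$. Allowing a root at $\infty$ removes the distinction between degrees.
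2. The upper bound is a count of roots in the sets $\{g>s\}$.
3. The lower bound needs only that single intervals of monotonicity in $E_n$ are short. This follows from Taylor's formula and holds at every point of $E$, isolated or not.

The third point also leads to Theorem B.

Several ingredients have known sources. The conclusion of Lemma 1 is a known consequence of alternation [CSZ1, CSZ5]; we prove it directly by the perturbation behind Kolmogorov's criterion. Lemma 2 is an elementary form of the identity used in [CSZ1, CSZ5, DZ], obtained by the averaging device of Cartan's identity in Nevanlinna theory. The sum of $g$ over the zeros of an extremal polynomial is used in [AZ].

## 2. Standard facts about $g$

See [R, §§3.2, 4.2, 4.4]. There is a probability measure $\omega$ on $E$, vanishing on Borel polar sets, such that for all $\zeta\in\mathbb C\setminus\{x_*\}$,
$$
g(\zeta)=\int\log|\zeta-y|\,d\omega(y)+
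\begin{cases}-\log\operatorname{Cap}(E),&x_*=\infty,\\ \gamma-\log|\zeta-x_*|,&x_*\ne\infty.\end{cases}
\tag{1}
$$
For $x_*=\infty$ this is the usual formula, with $\omega$ the equilibrium measure. The other case follows by the change of variable $1/(\zeta-x_*)$, and the constant is fixed by the symmetry $g(\infty)=\gamma$. The formula holds on $E$ as well, because its right side is subharmonic near $E$ and $E$ has zero area.

By Kellogg's theorem, $E^{\rm ir}$ is polar. So if $E$ is semi-regular, $\omega$ is carried by the closed set $E^{\rm reg}$. Then $g$ is harmonic off $E^{\rm reg}\cup\{x_*\}$ and tends to $0$ at each point of $E^{\rm reg}$. Hence $g:\overline{\mathbb C}\to[0,\infty]$ is continuous.

## 3. Proof of Theorem A

The three lemmas in this section hold for every non-polar compact $E\subset\mathbb R$.

Choose a minimizer $T$ for $t_n$. Taking real parts of its coefficients, we may assume that it is real. Put $P=P_n=T/t_n$, so that $\|P\|_E=1$ and $\ell(P)=1/t_n$.

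For $-1<c<1$, let $\zeta_1,\dots,\zeta_n$ be the roots of $P-c$, listed with multiplicity, with $\infty$ listed $n-\deg P$ times. Put $\zeta_0=x_*$.

**Lemma 1.** *The points $\zeta_0,\zeta_1,\dots,\zeta_n$ are distinct and lie in $\overline{\mathbb R}$, and each gap contains at most one of them.*

*Proof.* Write $L_\zeta(x)=x-\zeta$ and $L_\infty=1$. Then $(P-c)L_{x_*}$ is a constant multiple of $L_{\zeta_0}\cdots L_{\zeta_n}$.

If the lemma fails, there are $i\ne j$ such that $\zeta_i,\zeta_j$ are non-real conjugates, or are the same point of $\overline{\mathbb R}$, or lie in the same gap. In each case $S=\pm L_{\zeta_i}L_{\zeta_j}$ is a real polynomial, nonnegative on $E$ for a suitable sign. The real polynomial
$$
R=(P-c)L_{x_*}^2/S
$$
is $L_{x_*}$ times a polynomial of degree at most $n-1$. Thus $\deg R\le n$ and $\ell(R)=0$.

At a point of $E$ where $|P|=1$, we have $S\neq0$ and $PR=(1-cP)L_{x_*}^2/S>0$. By compactness there is $\eta>0$ such that, at each point of $E$, either $PR\ge\eta$ or $|P|\le1-\eta$. Hence $\|P-\varepsilon R\|_E<1$ for small $\varepsilon>0$. Since $\ell(P-\varepsilon R)=\ell(P)$, this contradicts minimality. ∎

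Define the nonnegative quantities
$$
N_n(c)=\sum_{j=1}^n g(\zeta_j),\qquad M_n=\frac1\pi\int_0^\pi N_n(\cos\theta)\,d\theta .
$$

**Lemma 2.** *For every $n\ge1$,* $\;e^{-M_n}\le 2/W_n\le e^{-M_n}+e^{-n\gamma}$.

*Proof.* We use the classical integral
$$
\frac1\pi\int_0^\pi\log|u-\cos\theta|\,d\theta=
\begin{cases}-\log2,&-1\le u\le1,\\ \alpha-\log 2,&u=\cosh\alpha,\ \alpha\ge0.\end{cases}
\tag{2}
$$
It follows from the mean value property on writing $u=(w+w^{-1})/2$ with $|w|\ge1$, so that $2(u-\cos\theta)=(w-e^{i\theta})(w-e^{-i\theta})/w$.

Summing (1) over the roots, with $g(\infty)=\gamma$ for a root at infinity, gives
$$
N_n(c)=\int\log|P-c|\,d\omega+
\begin{cases}\log W_n,&x_*=\infty,\\ n\gamma-\log|P(x_*)-c|,&x_*\neq\infty.\end{cases}
$$
Put $c=\cos\theta$ and average. Since $|P|\le1$ on $E$, the first term averages to $-\log2$ by (2). Fubini's theorem applies because the integrand is bounded above.

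If $x_*=\infty$, we obtain $M_n=\log(W_n/2)$, as required.

If $x_*\ne\infty$, the competitor $Q=1$ shows that $t_n\le1$. So $P(x_*)=1/t_n=\cosh\alpha$ for some $\alpha\ge0$, and we obtain $M_n=n\gamma-\alpha$. In particular $\alpha\le n\gamma$, and
$$
\frac2{W_n}=\frac{\cosh\alpha}{\cosh n\gamma}
$$
lies between $e^{\alpha-n\gamma}$ and $(e^\alpha+1)e^{-n\gamma}$. ∎

By Lemma 2, it suffices to prove that $M_n\le\mathrm{PW}+\mathrm{IR}$ and $\liminf M_n\ge\mathrm{IR}$.

### The upper bound

Let $E$ be semi-regular. We may assume $\mathrm{IR}<\infty$, so that $E^{\rm ir}$ is countable. Fix $c\in(-1,1)$ outside the countable set $P(E^{\rm ir})$.

Let $s>0$, and let the open arc $J$ be a component of $\{x\in\overline{\mathbb R}:g(x)>s\}$. The points of $J\cap E$ are irregular, so there are finitely many of them, say $k$, and none is a root of $P-c$. They cut $J$ into $k+1$ arcs, each contained in a gap. By Lemma 1, $J$ contains at most $k+1$ of the points $\zeta_0,\dots,\zeta_n$.

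If $x_*\in J$, one of these points is $\zeta_0$. If $x_*\notin J$, then $g=s$ at the ends of $J$, so $g|_J$ has an interior maximum. This is a critical point of $g$, because $g(\bar z)=g(z)$. In either case,
$$
\#\{j\ge1:\zeta_j\in J\}\le\#(J\cap E^{\rm ir})+\#(J\cap\mathcal C).
$$
Summing over $J$ gives
$$
\#\{j\ge1:g(\zeta_j)>s\}\le\#\{x\in E^{\rm ir}:g(x)>s\}+\#\{x\in\mathcal C:g(x)>s\}.
$$
Integrating over $s\in(0,\infty)$ gives $N_n(c)\le\mathrm{IR}+\mathrm{PW}$. Hence $M_n\le\mathrm{IR}+\mathrm{PW}$. ∎

### The lower bound

Call a compact interval a *band* if $P$ maps it monotonically onto $[-1,1]$. Let $D=\operatorname{diam}E$.

**Lemma 3.** *For $n\ge2$, every $x\in E$ lies in a band $I$ whose length satisfies*
$$
\frac{|I|}{D+|I|}\le\frac3{\sqrt{n-1}}.
$$

*Proof.* The complement in $\overline{\mathbb R}$ of the convex hull of $E$ is a single gap. So by Lemma 1, for $|c|<1$ the finite roots of $P-c$ are real and simple, and at least $n-1$ of them lie in the convex hull of $E$.

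In particular, $P$ is nonconstant, the set $P^{-1}((-1,1))$ is real, and $P'\ne0$ on this set. It is therefore a finite union of intervals whose closures are bands. Since $P(x)\in[-1,1]$ and $P:\mathbb C\to\mathbb C$ is an open map, $x$ lies in one of these closures, say $I$.

Let $m$ be the midpoint of $I$. Changing the sign of $P$ if necessary, assume $P(m)\ge0$. Let $b$ be the endpoint of $I$ with $P(b)=1$. As $t$ moves from $m$ to $b$, the function $f(t)=\log(P(t)+\frac12)$ increases, by at most $\log3$ in total. Moreover,
$$
f''(t)=-\sum_{P(\zeta)=-1/2}\frac1{(t-\zeta)^2}\le-\frac{n-1}{(D+|I|)^2}.
$$
Since $f'(b)(m-b)\le0$, Taylor's formula at $b$ gives
$$
\log3\ge f(b)-f(m)\ge\frac{(n-1)\,|I|^2}{8\,(D+|I|)^2}.
$$
Finally, $8\log3<9$. ∎

Fix distinct points $x_1,\dots,x_k\in E^{\rm ir}$, and choose bands $I_{n,i}\ni x_i$ of $P_n$ as in Lemma 3. Their lengths tend to $0$, so they are disjoint for large $n$. For every $c\in(-1,1)$, the band $I_{n,i}$ contains exactly one root $\varphi_{n,i}(c)$ of $P_n-c$. Since $g\ge0$, for large $n$ and all such $c$ we have
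$$
N_n(c)\ge\sum_{i=1}^k g(\varphi_{n,i}(c)).
\tag{3}
$$
If $E$ is semi-regular, $g$ is continuous, so the right side tends to $\sum_i g(x_i)$ uniformly in $c$. Thus $\liminf M_n\ge\sum_i g(x_i)$. Taking the supremum over finite subsets of $E^{\rm ir}$ gives $\liminf M_n\ge\mathrm{IR}$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Inequality (3) holds for every non-polar compact $E\subset\mathbb R$, but $g$ may be discontinuous at $x_i$. We show that $g$ is still continuous in the mean, and that the roots $\varphi_{n,i}(c)$ are spread over their band. An estimate like the following was used by Last [L] for periodic Schrödinger operators.

**Lemma 4.** *On any band $I$ we have $|P'|\le16/|I|$.*

*Proof.* Let $t$ be an interior point of $I$, let $b$ be an endpoint farthest from $t$, and put $m=(t+b)/2$. By Lemma 1 and the monotonicity of $P$ on $I$, the polynomial
$$
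q(y)=\frac{P(y)-P(t)}{y-t}
$$
has only real zeros, and none of them lies in $I$. Each zero $\zeta$ therefore satisfies $|t-\zeta||b-\zeta|\le|m-\zeta|^2$. Multiplying these inequalities gives $|q(t)q(b)|\le q(m)^2$.

Monotonicity of $P$ also gives $|q(m)|\le2|q(b)|$. Hence
$$
|P'(t)|=|q(t)|\le4|q(b)|\le\frac8{|b-t|}\le\frac{16}{|I|}.\qquad∎
$$

**Lemma 5.** *For every $x\in E$, we have $\frac1{|I|}\int_I|g(t)-g(x)|\,dt\to0$ as the interval $I\ni x$ shrinks to $x$.*

*Proof.* By (1), it suffices to prove this for $U(t)=\int\log|t-y|\,d\omega(y)$ in place of $g$. Since $g(x)\ge0$, the function $y\mapsto\log|x-y|$ is $\omega$-integrable. Put $K(u)=\int_0^1\bigl|\log|1+us|\bigr|\,ds$. For real $h$,
$$
\int_0^1|U(x+hs)-U(x)|\,ds\le\int K\Bigl(\frac h{x-y}\Bigr)\,d\omega(y).
\tag{4}
$$
We have $K(u)\to0$ as $u\to0$, and $K(u)\le4+\log(1+|u|)$. The latter bound is clear for $|u|\le\frac12$. For $|u|>\frac12$, the negative part of the logarithm contributes at most $2/|u|<4$.

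By dominated convergence, the right side of (4) tends to $0$ as $h\to0$. Apply this to the two parts into which $x$ divides $I$. ∎

Now fix $0<\delta<\pi/2$. The substitution $\cos\theta=P_n(t)$ and Lemmas 3–5 give
$$
\int_\delta^{\pi-\delta}\bigl|g(\varphi_{n,i}(\cos\theta))-g(x_i)\bigr|\,d\theta
\le\frac{16}{|I_{n,i}|\sin\delta}\int_{I_{n,i}}|g(t)-g(x_i)|\,dt\longrightarrow0 .
$$
By (3) and $N_n\ge0$,
$$
\liminf_{n\to\infty}M_n\ge\Bigl(1-\frac{2\delta}\pi\Bigr)\sum_{i=1}^k g(x_i).
$$
Let $\delta\to0$, take the supremum over finite subsets of $E^{\rm ir}$, and apply Lemma 2. This proves Theorem B. ∎

**Example.** Let $E=\{0\}\cup\bigcup_{k\ge1}[2^{-k},\,2^{-k}+e^{-k^3}]$. The series in Wiener's criterion [R, §5.4] at $0$ is comparable to $\sum k/k^3<\infty$, so $0$ is irregular. Here $E=\overline{E^{\rm reg}}$, so [DZ, Theorem 4.3] gives only $\liminf W_n\ge2$. Theorem B gives $\liminf W_n\ge2e^{g(0)}>2$.

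## 5. Complements

This section is not needed for Theorems A and B. It recovers the statements that accompany Theorem A in [DZ].

**The gap-height bound** [DZ, Theorem 3.1]. For any non-polar compact $E\subset\mathbb R$, the polar set $E^{\rm ir}$ has Lebesgue measure zero, and hence so does $P(E^{\rm ir})$. For $c\notin P(E^{\rm ir})$, only roots in gaps contribute to $N_n(c)$. Lemmas 1 and 2 then give $W_n\le2\exp\bigl(\sum_J\sup_J g\bigr)$, where $J$ runs over the gaps not containing $x_*$.

**The condition $\mathrm{PW}<\infty$ does not depend on $x_*$.** This is standard (compare [DZ, Corollary 2.2]). Send $x_*$ to $\infty$ by a real Möbius map. Then $2\partial g=\int(z-y)^{-1}d\omega(y)$ has no zeros off the convex hull of $E^{\rm reg}$, and it strictly decreases on each bounded gap of $E^{\rm reg}$. So $\mathrm{PW}$ is the sum of the maxima of $g$ over the gaps of $E^{\rm reg}$ not containing $x_*$. By Harnack's inequality in the pole variable, Green functions with two given poles are comparable on a neighbourhood of $E^{\rm reg}$. This neighbourhood contains all but finitely many gaps, and the claim follows.

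**Finitely many intervals** [DZ, Corollary 5.3, Theorem 5.4]. Suppose $E^{\rm reg}$ is a finite union of closed intervals. Schwarz reflection in the coordinate $\sqrt{z-e}$ at each endpoint $e$, together with compactness, shows that $g(x)$ is comparable to $\operatorname{dist}(x,E^{\rm reg})^{1/2}$ on $E$. By Theorem A, $(W_n)$ is bounded exactly when
$$
\sum_{x\in E^{\rm ir}}\operatorname{dist}(x,E^{\rm reg})^{1/2}<\infty .
$$
If $E^{\rm reg}=[a,b]$, then $\mathrm{PW}=0$, so $W_n\to2e^{\mathrm{IR}}$.

**Szegő–Widom asymptotics** [DZ, Theorem 5.7]. Suppose $E^{\rm reg}=[a,b]$ and $\mathrm{IR}<\infty$. Let $B$ map $\Omega=\overline{\mathbb C}\setminus[a,b]$ conformally onto the unit disc, with $B(\infty)=0$. Normalize it by $B(x_*)>0$, or by $\lim_{z\to\infty}zB(z)>0$ if $x_*=\infty$. Let $A$ be the Blaschke product on $\Omega$ with simple zeros at the points of $E^{\rm ir}$ and with $A(x_*)=e^{-\mathrm{IR}}$. Then $P_nB^n\to A/2$ locally uniformly on $\Omega$.

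To prove this, write $P_n=(w+w^{-1})/2$ with $|w|\ge1$. The function $\log|w|$ is continuous and subharmonic on $\mathbb C$, vanishes on $[a,b]$, and is at most $n\log|z|+O(1)$ at infinity. The maximum principle gives $|w|\le|B|^{-n}$, and hence $|2P_nB^n|\le1+|B|^{n}$.

Thus the functions $2P_nB^n$ form a normal family, and every subsequential limit $F$ satisfies $|F|\le1$. Since $|P_n|\le1$ on $E$, the limit $F$ vanishes on $E^{\rm ir}$, so $|F|\le|A|$. Finally, $F(x_*)=\lim 2/W_n=A(x_*)$. The maximum principle applied to $F/A$ gives $F=A$.
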